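\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\WW}{\mathbb W}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\dC}{\mathcal C^{\downarrow}}
\newcommand{\DD}{\mathcal D}
\newcommand{\OOO}{\mathcal O}
\newcommand{\HHH}{\mathcal H}
\newcommand{\BBB}{\mathcal B}
\newcommand{\SSS}{\mathcal S}
\newcommand{\glob}{\textnormal{glob}}
\newcommand{\loc}{\textnormal{loc}}

\begin{document}
\title[Categories of partitions with arbitrarily many colors]{The classification of tensor categories of partitions with arbitrarily many colors}
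\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tarrago and Weber found all categories of two-colored noncrossing partitions and asked what happens for more colors. We answer this question for every set of colors: the noncrossing categories correspond bijectively to certain actions of groups generated by the colors on trees. We then remove the noncrossing hypothesis. Arbitrary categories correspond bijectively to invariant systems of walls in a Cayley graph, subject to axioms involving at most three walls at a time. The proofs are combinatorial and use no earlier classification. They rest on the fact that every category becomes closed under deleting blocks once its points are colored by the edges of a suitable Cayley graph.
\end{abstract}

\maketitle

\section*{Introduction}

A partition divides a finite set of points into blocks. If the points are colored and arranged in a row, partitions can be juxtaposed, reflected, and glued along points of matching colors. A set of partitions which is stable under these operations and contains the basic pairs is a category of partitions (see Section \ref{SecPart}). The interest in these objects comes from compact quantum groups. By Woronowicz's duality \cite{Wor}, each category prescribes the intertwiners of a series of quantum groups. This was discovered by Banica and Speicher \cite{BS} for one color, and it holds for any set of colors \cite{Fre17}.

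Let us recall what is known about the classification. For one color there are seven noncrossing categories \cite{BS,Web}. Tarrago and Weber \cite{TW} treated two mutually inverse colors and obtained ten series and two further categories. In the last section of their article they raise the problem of more colors. Freslon \cite{Fre19} classified the noncrossing partition quantum groups on two self-inverse colors and left the general case open; see also the survey \cite{Fre21}. If crossings are allowed, the one-colored categories were determined by Raum and Weber \cite{RW16}. For two mutually inverse colors, there is work of Gromada \cite{Gro} on the globally colorized categories, of Mang and Weber \cite{MW1,MW2} on the non-hyperoctahedral ones, and of Maa{\ss}en \cite{Maa} and Mang \cite{Man22} on hyperoctahedral ones. Even this two-colored classification is described as incomplete in \cite[Rem.~6.25]{Man23}.

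In this article we classify all categories of partitions over an arbitrary color set $\A$, finite or not. We establish three bijections, which are summarized in Section \ref{SecMain}.
\begin{itemize}
\item The noncrossing categories correspond to \emph{$\A$-trees}. These are trees, possibly with loops attached, acted on by a group generated by $\A$ (Section \ref{SecNC}). The list of \cite{TW} turns out to be the list of such actions of cyclic groups.
\item The non-hyperoctahedral categories correspond to \emph{proper wall systems} in the Cayley graph of a group generated by $\A$ (Section \ref{SecNH}).
\item Arbitrary categories correspond to \emph{labeled wall systems} (Section \ref{SecAll}).
\end{itemize}
In each case the members of the category are given by an explicit rule. The parameters are group-theoretic rather than numerical. This cannot be avoided, since every group generated by $\A$ occurs, already for noncrossing categories.

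The method is the following. The color words of a category $\CC$ are the relations of a group $G$, so every partition in $\CC$ lives on a closed path in the Cayley graph of $G$. We recolor each point by the corresponding edge and then allow blocks to be deleted. The resulting set is again a category, and $\CC$ can be recovered from it (Section \ref{SecHull}). In this new category, blocks can be examined one or two at a time.

Several ingredients have forerunners. The group $G$ and our relations between edges generalize the global and local parameters of \cite{TW} and the color distances of \cite{MW1}. Noncrossing categories closed under deleting blocks were studied by Freslon \cite{Fre17}. Crossings governed by a graph appear in work of Speicher and Weber \cite{SW}. The idea of labeling the blocks and reading a partition as a group word is due to Raum and Weber \cite{RW14}. The language of walls is borrowed from geometric group theory \cite{HP}.

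\section{Categories of colored partitions}\label{SecPart}

\subsection{Partitions}

A \emph{color set} is a set $\A$ with an involution $x\mapsto\bar x$, which may have fixed points. For a word $w=x_1\cdots x_n$ over $\A$ put $\tilde w:=\bar x_n\cdots\bar x_1$. A \emph{partition on $w$} is a decomposition of the points $1,\dots,n$ into blocks, the point $i$ having color $x_i$. We also say that $w$ \emph{carries} the partition. We write
\begin{itemize}
\item $b(w)$ for the partition on $w$ with a single block;
\item $\chi(x,y)$ for the partition on $xy\bar x\bar y$ with blocks $\{1,3\}$ and $\{2,4\}$.
\end{itemize}
The points are ordered cyclically. The \emph{gaps} of a nonempty set $Y$ of points are the intervals strictly between cyclically consecutive points of $Y$. Two disjoint nonempty sets of points \emph{cross} unless one of them, equivalently each of them, lies in a single gap of the other. A partition is \emph{noncrossing} if no two of its blocks cross.

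\subsection{Categories}

A \emph{category} over $\A$ is a set of partitions which contains the empty partition and all pairs $b(x\bar x)$, and which is closed under the following operations.
\begin{itemize}
\item The \emph{tensor product} $p\otimes q$ is the juxtaposition of $p$ and $q$.
\item A \emph{rotation} permutes the points cyclically.
\item The \emph{reflection} reverses the order of the points and replaces each color $x$ by $\bar x$.
\item A \emph{contraction} merges the blocks of two neighboring points colored $x\bar x$ and erases these two points.
\end{itemize}
By rotating, we may \emph{insert} one member of a category between two neighboring points of another. Suppose that $p$ lives on $uvu'$ and $q$ on $\tilde vv'$. Inserting $q$ after $v$ and contracting $v\tilde v$ from the inside out gives a partition on $uv'u'$. We call this \emph{gluing $q$ to $p$ along $v$}. Blocks of $p$ which do not meet $v$ are unaffected by it.

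Our definition is the one-line form of those in \cite{TW,Fre17}. Indeed, a category of two-line partitions is closed under rotating points from one line to the other \cite[Lem.~1.1]{TW}. After all points are rotated to the lower line, tensor product, composition and involution become insertion, gluing and reflection.

\subsection{The types $\OOO$, $\BBB$, $\HHH$ and $\SSS$}

The four cases of \cite{TW} now have to be distinguished color by color.

\begin{defn}
Let $\CC$ be a category. A color $x$ is \emph{thick} if $b(x\bar xx\bar x)\in\CC$, and \emph{thin} otherwise. It is \emph{loose} if $b(x)\otimes b(\bar x)\in\CC$. A thin color has type $\BBB$ if it is loose and type $\OOO$ if not. A thick color has type $\SSS$ if it is loose and type $\HHH$ if not. The category is \emph{non-hyperoctahedral} if no color has type $\HHH$.
\end{defn}

By rotation, $x$ and $\bar x$ have the same type.

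\begin{lem}\label{LemThick}
Let $b(w)\in\CC$. If $w$ has at least three letters, or if one of its letters is thick, then all its letters are thick.
\end{lem}
\begin{proof}
Let $w=xyu$ with $u$ nonempty. Gluing the reflection of $b(w)$ to $b(w)$ along $u$ gives $b(xy\bar y\bar x)$. Gluing its rotations $b(\bar xxy\bar y)$ and $b(y\bar y\bar xx)$ along $y\bar y$ shows that $x$ is thick. By rotation, the same holds for every letter. If $w=xy$ and $x$ is thick, then gluing $b(\bar xx\bar xx)$ along $x$ gives $b(x\bar xxy)$, so $y$ is thick.
\end{proof}

\section{The global and the local parameter}\label{SecHull}

\subsection{The global parameter $G(\CC)$}

An \emph{$\A$-group} is a quotient of the group
\[F(\A):=\langle \A\mid x\bar x=1\text{ for all }x\in\A\rangle\]
by a normal subgroup. We use the same letter for a color and for its image.

\begin{lem}\label{LemGroup}
For every category $\CC$ there is a unique $\A$-group $G(\CC)$ such that a word carries a partition of $\CC$ if and only if it is trivial in $G(\CC)$.
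\end{lem}
\begin{proof}
The set $L$ of words carrying a partition of $\CC$ is closed under inserting and deleting subwords $x\bar x$. Hence it is the full preimage of a subset of $F(\A)$. This subset is a subgroup by tensor product and reflection. It is normal, since $w\in L$ implies $w\tilde uu\in L$ and thus $uw\tilde u\in L$.
\end{proof}

\subsection{The local parameter $\hC$}

Let $G$ be an $\A$-group. The elements of $E:=G\times\A$ are called \emph{darts}. The dart $e=(g,x)$ leads from $s(e):=g$ to $t(e):=gx$, and its reverse is $\bar e:=(gx,\bar x)$. Thus $E$ is a color set, on which $G$ acts by left translation. A \emph{path} is a word $e_1\cdots e_n$ over $E$ with $t(e_i)=s(e_{i+1})$ for $i<n$. It is \emph{closed} if also $t(e_n)=s(e_1)$. The empty word counts as a closed path at every $g\in G$. We will also consider words over $E$ which are not paths.

A word over $\A$ which is trivial in $G$ is spelled by a closed path, unique up to translation. A partition on this word therefore has \emph{lifts}, which are partitions over $E$. For a $G$-invariant category $\DD$ over $E$, we put
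\[\DD^\circ:=\{p\mid\text{the word of $p$ is trivial in $G$ and the lifts of $p$ lie in $\DD$}\}.\]
Each of the four operations can be performed on lifts, so $\DD^\circ$ is a category over $\A$. We call a category \emph{block-stable} if it is closed under deleting blocks, together with their points.

\begin{defn}
Let $\CC$ be a category and $G=G(\CC)$. The \emph{hull} $\hC$ is the set of all partitions over $E$ which arise from lifts of members of $\CC$ by deleting blocks.
\end{defn}

\begin{prop}\label{PropHull}
Let $\CC$ be a category.
\begin{itemize}
\item[(a)] The hull $\hC$ is a $G(\CC)$-invariant block-stable category, and $(\hC)^\circ=\CC$.
\item[(b)] A dart $e=(g,x)$ has the same type in $\hC$ as $x$ has in $\CC$. It is loose if and only if $b(e)\in\hC$.
\item[(c)] Suppose that $\CC=\DD^\circ$, where $\DD$ is an invariant block-stable category over the darts of an $\A$-group $G$, and that every closed path carries a partition of $\DD$. Then $G(\CC)=G$ and $\hC\subset\DD$.
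\end{itemize}
\end{prop}
\begin{proof}
Let $q$ be a lift of a member of $\CC$, let $\alpha$ be a subpath of $q$, and let $\beta$ be any path with the same endpoints as $\alpha$. By Lemma \ref{LemGroup}, the closed path $\tilde\alpha\beta$ carries a lift of a member of $\CC$. Gluing it to $q$ along $\alpha$ gives another such lift, in which $\alpha$ is replaced by $\beta$ and all blocks not meeting $\alpha$ survive. We call this \emph{rerouting} $\alpha$ to $\beta$.

(a) Clearly $\hC$ is invariant, contains the pairs $b(e\bar e)$, and is closed under deleting blocks, rotation and reflection.

Let $p_1,p_2\in\hC$ arise from lifts $q_1,q_2$. Choose a path $\gamma$ from the initial vertex of $q_1$ to that of $q_2$. Insert $q_2$ in the middle of the nested pairs on $\gamma\tilde\gamma$, and put $q_1$ in front. This is a lift of a member of $\CC$, from which $p_1\otimes p_2$ arises.

Let $p\in\hC$ arise from $q$ and have neighboring points $e\bar e$. In $q$, the points between them form a closed path and belong to deleted blocks. Reroute this path to the empty path and contract $e\bar e$. The contraction of $p$ arises from the result. Hence $\hC$ is a category.

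Finally, let $p\in\hC$ be a nonempty partition on a closed path, arising from $q$. Then the points of $q$ between any two cyclically consecutive points of $p$ form a closed path. Rerouting all these paths to empty ones shows that $p$ itself is a lift of a member of $\CC$. So $(\hC)^\circ\subset\CC$, and the converse is clear.

(b) The partitions $b(e\bar ee\bar e)$ and $b(e)\otimes b(\bar e)$ live on closed paths, so the first claim follows from (a). The second follows from block-stability and reflection.

(c) This is immediate from Lemma \ref{LemGroup} and the definition of the hull.
\end{proof}

By Lemma \ref{LemThick} applied to $\hC$, each block of a member of $\CC$ has either only thick or only thin colors. In the latter case it has at most two points.

\subsection{Outline of the classification}

In each of the next three sections we extract parameters from a hull and find conditions which they satisfy. Conversely, we attach a category to any parameters satisfying these conditions. The remaining task is to show that the parameters are realized by partitions in this category, so that they can be read off from it.

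\section{The noncrossing case}\label{SecNC}

\subsection{The parameters}

Let $\CC$ be a noncrossing category and $G=G(\CC)$. Then $\hC$ is noncrossing as well. Every noncrossing partition is built from its blocks by insertions, so it lies in $\hC$ if and only if all its blocks do.

\begin{defn}\label{DefRel}
For darts $e,f$ write $e\approx f$ if $b(\bar efu)\in\hC$ for some, possibly empty, word $u$. For $g,h\in G$ write $g\sim h$ if some path from $g$ to $h$ carries a partition of $\hC$.
\end{defn}

\begin{lem}\label{LemRel}
Both $\approx$ and $\sim$ are $G$-invariant equivalence relations. Moreover:
\begin{itemize}
\item[(a)] If $e\approx f$, then $s(e)\sim s(f)$, and $e,f$ are both thick or both thin. If they are thin, then $b(\bar ef)\in\hC$ and $\bar e\approx\bar f$.
\item[(b)] We have $b(e)\in\hC$ if and only if $s(e)\sim t(e)$.
\end{itemize}
\end{lem}
\begin{proof}
Invariance and reflexivity are clear, and symmetry follows by reflection and rotation. The relation $\sim$ is transitive by tensor products. The relation $\approx$ is transitive because gluing $b(\bar ff'u')$ to $b(u\bar ef)$ along $f$ gives $b(u\bar ef'u')$.

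(a) Take a lift having $b(\bar efu)$ as a block. The points between $\bar e$ and $f$ form a path from $s(e)$ to $s(f)$. They are a union of blocks, since there are no crossings. Thus $s(e)\sim s(f)$. The other claims follow from Lemma \ref{LemThick} and rotation.

(b) If a path $\gamma$ from $s(e)$ to $t(e)$ carries some $p\in\hC$, choose $q\in\hC$ on the closed path $e\tilde\gamma$. Gluing $p$ to $q$ along $\tilde\gamma$ gives $b(e)$. The converse is trivial.
\end{proof}

\subsection{Blocks realizing the parameters}

\begin{lem}\label{LemBlocks}
Let $e_1,\dots,e_n$ be thick darts, $n\geq1$. Then $b(e_1\cdots e_n)\in\hC$ if and only if $\bar e_i\approx e_{i+1}$ for all $i$ modulo $n$.
\end{lem}
\begin{proof}
For $n\geq2$ the condition is necessary by definition. For $n=1$ and $e=e_1$, gluing $b(e)$ to $b(e\bar ee\bar e)$ along the second point gives $b(ee\bar e)$, so $\bar e\approx e$.

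For the converse, let $\bar e\approx f$ be thick, say $b(efu)\in\hC$. After gluing $b(\bar ff\bar ff)$ along $f$, we may assume that $u$ is nonempty. Gluing the reflection along $u$ and rotating, we obtain $b(\bar eef\bar f)\in\hC$. By gluing this partition, we can replace any point colored $e$ by three points $ef\bar f$ of the same block. Starting from $b(e_1\bar e_1)$ and doing so $n$ times, we get
\[b(e_1\cdots e_n\,e_1\bar e_1\,\bar e_n\cdots\bar e_1)\in\hC.\]
Take a lift containing this block, and call the block $V$. Let $\alpha$ be the subpath which starts right after the $(n+2)$-nd point of $V$ and ends with the last point of $V$. Both points are colored $\bar e_1$, so $\alpha$ is closed. Since there are no crossings, $V$ is the only block meeting both $\alpha$ and its complement. Rerouting $\alpha$ to the empty path therefore merges no blocks outside $\alpha$. It yields $b(e_1\cdots e_ne_1\bar e_1)\in\hC$, and we contract the last two points.
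\end{proof}

\subsection{The categories attached to trees}

A \emph{graph} consists of vertices, oriented edges, a map assigning to each edge its origin, and an involution $\epsilon\mapsto\bar\epsilon$ on the edges. The edge $\epsilon$ ends at the origin of $\bar\epsilon$. It is a \emph{loop} if it ends at its own origin. We allow loops with $\bar\epsilon=\epsilon$, and group actions may invert edges.

\begin{defn}\label{DefTree}
Let an $\A$-group $G$ act on a graph $T$. Fix a vertex $o$ and, for each $x\in\A$, an edge $\epsilon_x$ with origin $o$. Put $\epsilon(g,x):=g\epsilon_x$. Call the vertices in $Go$ \emph{regions} and all other vertices \emph{hubs}. These data form an \emph{$\A$-graph} if the following hold.
\begin{itemize}
\item[(T1)] For every dart $e$, either $\epsilon(\bar e)=\overline{\epsilon(e)}$, or $\epsilon(e)$ and $\epsilon(\bar e)$ end at the same hub. We call $e$ \emph{thin} in the first case and \emph{thick} in the second.
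\item[(T2)] Every edge is of the form $\epsilon(e)$ or $\overline{\epsilon(e)}$.
\end{itemize}
An \emph{$\A$-tree} is an $\A$-graph which becomes a tree when its loops are removed. Two $\A$-trees are \emph{isomorphic} if they have the same $\A$-group and there is an equivariant graph isomorphism respecting $o$ and all $\epsilon_x$.
\end{defn}

\begin{defn}\label{DefDT}
Let $T$ be an $\A$-graph. A word $e_1\cdots e_n$ is \emph{linked} if $\epsilon(\bar e_i)=\epsilon(e_{i+1})$ for all $i$ modulo $n$. Let $\DD(T)$ be the set of noncrossing partitions over $E$ in which the word of every block is
\begin{itemize}
\item[(i)] a linked word of thick darts, or
\item[(ii)] a linked word of exactly two thin darts, or
\item[(iii)] a single dart $e$ such that $\epsilon(e)$ is a loop.
\end{itemize}
Put $\CC(T):=\DD(T)^\circ$.
\end{defn}

Each dart $e$ defines a walk $\omega(e)$ in $T$ from $s(e)o$ to $t(e)o$. If $e$ is thick, it is $\epsilon(e)$ followed by $\overline{\epsilon(\bar e)}$. If $e$ is thin, it is $\epsilon(e)$, unless this is a loop, in which case the walk is empty. Let $\Phi$ be the free group generated by the non-loop edges, with $\bar\epsilon=\epsilon^{-1}$. We extend $\omega$ multiplicatively, so that it sends words to elements of $\Phi$ and paths to walks.

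\begin{prop}\label{PropDT}
Let $T$ be an $\A$-graph.
\begin{itemize}
\item[(a)] $\DD(T)$ is a $G$-invariant block-stable category.
\item[(b)] If a word $w$ carries a partition of $\DD(T)$, then $\omega(w)=1$ in $\Phi$.
\item[(c)] If $T$ is an $\A$-tree, a path from $g$ to $h$ carries a partition of $\DD(T)$ if and only if $go=ho$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Only contractions need an argument. As there are no crossings, contracting $e\bar e$ turns two blocks with cyclic words $ue$ and $\bar ev$ into $uv$, or one block $ue\bar e$ into $u$. View a dart $e$ as an arrow from $\epsilon(e)$ to $\epsilon(\bar e)$. Linked words are cycles of composable arrows, so both operations turn linked words into a linked or empty word. Two thin pairs give a pair. A pair $fe$ and a singleton $\bar e$ as in (iii) give the singleton $f$, and $\epsilon(f)=\epsilon(\bar e)$ is a loop. Two singletons disappear.

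(b) For the word of a single block, the product telescopes to $1$. Now build the partition from its blocks by insertions.

(c) If the path carries such a partition, its walk is closed by (b). For the converse we use induction on the length. Let $e_1$ be the first dart of the path. We choose its block as follows.

If $\epsilon(e_1)$ is a loop, take the singleton. If $e_1$ is thin and $\epsilon(e_1)$ is not a loop, pair $e_1$ with the first dart whose walk traverses $\epsilon(e_1)$ backwards. If $e_1$ is thick, let $e_1,\dots,e_n$ be the successive darts of the path whose walks pass through the hub at the end of $\epsilon(e_1)$, up to the first one with $\epsilon(\bar e_n)=\epsilon(e_1)$. These darts exist because a closed walk in a tree traverses each of its edges in both directions. The word $e_1\cdots e_n$ is linked, because a walk in a tree first returns to a vertex along the edge by which it left.

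In all cases, the subpaths between consecutive points of the block and the subpath after its last point have closed walks. Apply the induction hypothesis to them.
\end{proof}

\subsection{Classification in the noncrossing case}

\begin{thm}\label{ThmNC}
The map $T\mapsto\CC(T)$ is a bijection from the isomorphism classes of $\A$-trees onto the noncrossing categories over $\A$.
\end{thm}
\begin{proof}
\emph{Step 1: the graph of a category.} Let $\CC$ be a noncrossing category. We define an $\A$-graph $T=T(\CC)$ with group $G=G(\CC)$. Its regions are the classes of $\sim$, and $o$ is the class of $1$. Its hubs are the classes of thick darts under the equivalence relation generated by $\approx$ and reversal. For each $\approx$-class of darts $e$ there is one edge $\epsilon(e)$, whose origin is the region of $s(e)$. If $e$ is thin, its reverse is $\epsilon(\bar e)$. If $e$ is thick, its reverse is a new edge whose origin is the hub of $e$. This is well defined by Lemma \ref{LemRel}. By Lemmas \ref{LemThick}, \ref{LemRel} and \ref{LemBlocks}, the categories $\hC$ and $\DD(T)$ have the same blocks. Hence they are equal, and $\CC=\CC(T)$.

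\emph{Step 2: $T(\CC)$ is an $\A$-tree.} The graph is connected because $\A$ generates $G$. Suppose that it contains a cycle of non-loop edges. Starting at a region, write this cycle as a nonempty reduced word $\xi\in\Phi$. It is a concatenation of edges $\epsilon(e)=\omega(e)$ with $e$ thin, and of passages $\epsilon(e)\epsilon(f)^{-1}$ through hubs. For such a passage, the definition of a hub provides darts with
\begin{equation}\label{EqChain}
e\approx f_1,\quad \bar f_1\approx f_2,\quad\dots,\quad\bar f_m\approx f,
\end{equation}
and then $\epsilon(e)\epsilon(f)^{-1}=\omega(f_1\cdots f_m)$. Thus $\xi=\omega(e_1\cdots e_n)$ for darts with $t(e_i)\sim s(e_{i+1})$ for all $i$ modulo $n$. Choose paths $\gamma_i$ from $t(e_i)$ to $s(e_{i+1})$ carrying partitions of $\hC$. The path $e_1\gamma_1\cdots e_n\gamma_n$ is closed, so it carries a partition of $\hC$ too. Proposition \ref{PropDT}(b) gives
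\[\xi=\omega(e_1\gamma_1\cdots e_n\gamma_n)=1,\]
a contradiction.

\emph{Step 3: injectivity.} Let $T$ be any $\A$-tree, with group $G$, and put $\CC:=\CC(T)$. By Propositions \ref{PropDT}(c) and \ref{PropHull}(c), we have $G(\CC)=G$ and $\hC\subset\DD(T)$. If $b(e_1\cdots e_n)\in\DD(T)$, then $t(e_i)o=s(e_{i+1})o$ for all $i$ modulo $n$. By Proposition \ref{PropDT}(c), we can insert partitions of $\DD(T)$ after the points $e_i$ so as to obtain a closed path. Hence $\hC=\DD(T)$.

It follows that the two notions of thickness agree, and that $g\sim h$ if and only if $go=ho$. Moreover, $e\approx f$ if and only if $\epsilon(e)=\epsilon(f)$. Here ``only if'' is clear, and for ``if'' we use $b(\bar ef)$ in the thin case and $b(\bar ef\bar fe)$ in the thick case. Finally, darts in the same hub of $T(\CC)$ give edges ending at the same hub of $T$, by (T1). Conversely, let $\epsilon(e)\neq\epsilon(f)$ end at the same hub of $T$. The walk of a path from $s(e)$ to $s(f)$ first enters this hub along $\epsilon(e)$ and last leaves it along $\overline{\epsilon(f)}$. In between, it always returns along the edge by which it left. Its passages through the hub therefore form a chain \eqref{EqChain}. We conclude that $T(\CC)\cong T$.
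\end{proof}

\section{The non-hyperoctahedral case}\label{SecNH}

We now allow crossings, but exclude colors of type $\HHH$.

\subsection{The categories attached to wall systems}

\begin{defn}\label{DefWall}
A \emph{wall system} $\WW$ over $\A$ consists of an $\A$-group $G$ and the following $G$-invariant data.
\begin{itemize}
\item An equivalence relation $\parallel$ on the darts (being \emph{parallel}) such that $e\parallel f$ implies $\bar e\parallel\bar f$. The union of the classes of $e$ and $\bar e$ is the \emph{wall} of $e$.
\item A type $\OOO$, $\BBB$ or $\SSS$ for each wall, such that each $\SSS$-wall is a single class.
\item A symmetric relation $\pitchfork$ on the walls (being \emph{transverse}). A wall may be transverse to itself.
\end{itemize}
Let $\DD(\WW)$ be the set of partitions over $E$ such that
\begin{itemize}
\item[(i)] every block is a pair $\bar ef$ with $e\parallel f$, or a singleton in a $\BBB$-wall, or has all its darts in one $\SSS$-wall;
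\item[(ii)] any two blocks which cross lie in transverse walls.
\end{itemize}
Put $\CC(\WW):=\DD(\WW)^\circ$.
\end{defn}

\begin{prop}\label{PropWall}
For a fixed $\A$-group $G$, the map $\WW\mapsto\DD(\WW)$ is a bijection from the wall systems with group $G$ onto the $G$-invariant, block-stable, non-hyperoctahedral categories over $E$.
\end{prop}
\begin{proof}
To see that $\DD(\WW)$ is a category, consider a contraction of neighboring points in blocks $V,V'$. These lie in the same wall, and (i) is clearly preserved. If a third block crosses neither $V$ nor $V'$, then $V$ and $V'$ lie in the same gap of it, since they contain neighboring points. Hence (ii) is preserved. The other closure properties are obvious.

The type of a dart in $\DD(\WW)$ is the type of its wall. Moreover, for $\DD=\DD(\WW)$ and darts $e,f$ in walls $W,W'$ we have
\begin{equation}\label{EqRead}
e\parallel f\iff b(\bar ef)\in\DD,\qquad W\pitchfork W'\iff\chi(e,f)\in\DD.
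\end{equation}
So the map is well defined and injective.

Now let $\DD$ be any category as in the statement, and define $\parallel$ by \eqref{EqRead}. By gluing, we can perform the following moves inside $\DD$.
\begin{itemize}
\item If $e\parallel f$, \emph{recolor} a point from $e$ to $f$, using $b(\bar ef)$.
\item If $e$ is loose, \emph{erase} a point colored $e$, using $b(\bar e)$. This applies to all thick darts.
\end{itemize}
By reflection, recoloring and rotation, $\parallel$ is an equivalence relation compatible with reversal. By recoloring, the type is constant on each wall. If $e$ is thick, erasing points from $b(e\bar ee\bar e)$ gives $b(ee)$ and $b(e\bar ee)$. So the wall of $e$ is a single class, and all blocks of three darts from this wall lie in $\DD$. By rotation, reflection and recoloring, the condition $\chi(e,f)\in\DD$ is symmetric and depends only on the walls of $e$ and $f$. Hence \eqref{EqRead} defines a wall system $\WW$, and we have a third move.
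\begin{itemize}
\item If neighboring points $ef$ lie in transverse walls, \emph{swap} them, using $\chi(\bar f,\bar e)$.
\end{itemize}

Let $p\in\DD$. Its blocks lie in $\DD$. A block with at least three points consists of thick darts, so it can be reduced to any two of its points by erasing. This gives (i). Likewise, two crossing blocks can be isolated, reduced to two crossing pairs, and recolored to some $\chi(e,f)$. This gives (ii). Thus $\DD\subset\DD(\WW)$.

Conversely, we show by induction on the number of points that every nonempty $p\in\DD(\WW)$ lies in $\DD$. A singleton can be deleted and inserted again, so assume that there are none. Choose points $i<j$ of the same block $V$ with $j-i$ minimal. By minimality, each point between them belongs to a block crossing $V$. So swaps move $i$ next to $j$. They produce a partition $p'$ which lies in $\DD$ if and only if $p$ does. If $V$ is a pair, then $p'$ arises from $p$ with $V$ deleted by inserting a pair of $\DD$. Otherwise $V$ lies in an $\SSS$-wall, and $p'$ arises from $p$ with $i$ erased by gluing a block of three points along $j$. In both cases $p'\in\DD$ by induction.
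\end{proof}

\subsection{Conditions on the parameters}

The hull of a non-hyperoctahedral category is thus of the form $\DD(\WW)$. The following conditions single out the wall systems which occur.

\begin{defn}\label{DefProper}
A wall system is \emph{proper} if every $\OOO$-wall $U$ satisfies the following.
\begin{itemize}
\item[(W1)] There is a \emph{height function} $\eta_U$ on $G$ which does not change along darts outside $U$ and behaves as follows on $U$. If $U$ consists of two classes, $\eta_U$ takes values in $\Z$, increases by $1$ along the darts of one class, and decreases by $1$ along those of the other. If $U$ is a single class, $\eta_U$ takes values in $\Z/2\Z$ and changes along each dart of $U$.
\item[(W2)] If $e\parallel f$ lie in a wall $W$ which is not transverse to $U$, then $\eta_U(s(e))=\eta_U(s(f))$.
\end{itemize}
The case $W=U$ is included in (W2). For $W\neq U$, it says that $\eta_U$ takes a single value $\eta_U(W)$ on the endpoints of the darts of $W$.
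\begin{itemize}
\item[(W3)] If $W\pitchfork W'$ and neither wall is transverse to $U$, then $\eta_U(W)=\eta_U(W')$.
\end{itemize}
\end{defn}

The function $\eta_U$ is unique up to a sign and an additive constant. In (W3), both $W$ and $W'$ are automatically different from $U$.

\begin{lem}\label{LemProper}
If $\hC=\DD(\WW)$ for a category $\CC$, then $\WW$ is proper.
\end{lem}
\begin{proof}
The blocks in an $\OOO$-wall $U$ are pairs, and the two increments prescribed by (W1) for such a pair cancel. Since every closed path carries a partition of $\hC$, we get (W1).

For (W2), take a lift containing the block $b(\bar ef)$. No other block in $U$ crosses it. So the points from $U$ on the path between $\bar e$ and $f$ form complete pairs, and this path leads from $s(e)$ to $s(f)$.

For (W3), take a lift containing $\chi(e,f)$ with $e\in W$ and $f\in W'$. A pair with exactly one point between $e$ and $f$ would cross one of the two blocks of $\chi(e,f)$. Hence the points from $U$ on this path form complete pairs, and $\eta_U(t(e))=\eta_U(s(f))$.
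\end{proof}

\subsection{Partitions realizing the parameters}

In this subsection $\WW$ is a proper wall system.

\begin{lem}\label{LemReduce}
Every path $\gamma$, say from $g$ to $h$, has a subsequence $r$ with the following properties.
\begin{itemize}
\item[(a)] The word $\tilde r\gamma$ carries a partition of $\DD(\WW)$.
\item[(b)] Every letter of $r$ lies in an $\OOO$-wall $U$ with $\eta_U(g)\neq\eta_U(h)$.
\item[(c)] If a letter of $r$ in $U'$ precedes a letter of $r$ in $U$, where the walls $U\neq U'$ are not transverse, then $\eta_U(U')=\eta_U(g)$.
\end{itemize}
\end{lem}
\begin{proof}
Normalize all heights to vanish at $g$. Let $U\neq U'$ be non-transverse $\OOO$-walls met by $\gamma$. Looking at the first letter of $\gamma$ in $U\cup U'$, we see that
\begin{equation}\label{EqStar}
\eta_U(U')=0\quad\text{or}\quad\eta_{U'}(U)=0.
\end{equation}
A letter of $\gamma$ in an $\OOO$-wall $U$ changes $|\eta_U|$ by $\pm1$, where $|\cdot|$ takes the values $0,1$ on $\Z/2\Z$. Call it \emph{opening} if $|\eta_U|$ increases. Its \emph{partner} is the first later letter which restores the previous value of $|\eta_U|$, if there is one. Its \emph{span} consists of the letters after it and before its partner, or of all later letters if it has no partner.

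This is the usual matching of brackets. In particular, each non-opening letter in $U$ is the partner of exactly one opening letter, and the spans belonging to $U$ are nested or disjoint. The height $\eta_U$ is nonzero throughout such a span. Hence partners have opposite increments and form a pair as in Definition \ref{DefWall}(i).

Let $r$ consist of the opening letters without partner. Then (b) is clear. In (c), the letter in $U$ lies in a span belonging to $U'$. So $\eta_{U'}(U)\neq0$, and \eqref{EqStar} applies.

For (a), join partners, join the letters of $r$ to their copies in $\tilde r$ by nested pairs, and let the letters outside $\OOO$-walls be singletons. If two of these pairs cross, then each of them has a point in the span of the other's opening letter. Their walls $U,U'$ are then distinct, with $\eta_U\neq0$ at a dart of $U'$ and $\eta_{U'}\neq0$ at a dart of $U$. By \eqref{EqStar}, they must be transverse.
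\end{proof}

\begin{prop}\label{PropRealize}
The category $\CC=\CC(\WW)$ satisfies $G(\CC)=G$ and $\hC=\DD(\WW)$.
\end{prop}
\begin{proof}
For a closed path, the word $r$ of Lemma \ref{LemReduce} is empty. So Proposition \ref{PropHull}(c) gives $G(\CC)=G$ and $\hC\subset\DD(\WW)$. The types of the darts in $\hC$ and in $\DD(\WW)$ agree, as they are defined by partitions on closed paths. By Proposition \ref{PropWall} and \eqref{EqRead}, it remains to show that $\hC$ contains all partitions $b(\bar ef)$ and $\chi(e,f)$ which lie in $\DD(\WW)$.

Let $W,W'$ be the walls of $e,f$. Choose a path $\gamma$ from $s(e)$ to $s(f)$, and $r$ as in Lemma \ref{LemReduce}. By gluing the partition from (a) or its reflection, we can replace a subword $r$ by $\gamma$, or $\tilde r$ by $\tilde\gamma$, in any member of $\DD(\WW)$. This does not affect the blocks which avoid the subword.

\emph{Case 1.} Let $e\parallel f$. By (b) and (W2), the letters of $r$ lie in walls transverse to $W$. On the word $\bar e\,r\,f\,\bar f\,\tilde r\,e$, join $\bar e$ to $f$, join $\bar f$ to $e$, and join $r$ to $\tilde r$ by nested pairs. This partition lies in $\DD(\WW)$. Replacing $r,\tilde r$ by $\gamma,\tilde\gamma$ gives a closed path, so $b(\bar ef)\in\hC$.

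\emph{Case 2.} Let $W\pitchfork W'$. Let $v$ be the subsequence of those letters of $r$ whose walls are transverse to $W'$, and let $u$ be the complementary subsequence. By (b) and (W3), the walls of the letters of $u$ are transverse to $W$.

Suppose that in $r$ a letter of $v$ with wall $U'$ precedes a letter of $u$ with wall $U$. Clearly $U\neq U'$. If these walls were not transverse, then (c) and (W3), applied to $U'\pitchfork W'$, would give
\[\eta_U(s(e))=\eta_U(U')=\eta_U(W')=\eta_U(s(f)),\]
contradicting (b). Hence $uv$ can be turned into $r$ by swaps. Now consider the word
\[e\bar e\;uv\;f\bar f\;\tilde v\tilde u\;e\bar e\;uv\;f\bar f\;\tilde v\tilde u.\]
Using nested pairs, join the two copies of $e\bar e$, the two copies of $f\bar f$, each $v$ to the next $\tilde v$, and each $\tilde u$ to the cyclically next $u$. The only crossings are those of $e$-pairs with $f$-pairs, of $u$-pairs with $e$-pairs, and of $v$-pairs with $f$-pairs. So this partition lies in $\DD(\WW)$. Turn each $uv$ into $r$ and then into $\gamma$, and likewise each $\tilde v\tilde u$ into $\tilde\gamma$. We obtain a partition on a closed path, in which the outer $e$-pair and the outer $f$-pair form $\chi(e,f)$.
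\end{proof}

\subsection{Classification in the non-hyperoctahedral case}

\begin{thm}\label{ThmNH}
The map $\WW\mapsto\CC(\WW)$ is a bijection from the proper wall systems over $\A$ onto the non-hyperoctahedral categories over $\A$.
\end{thm}
\begin{proof}
Each $\CC(\WW)$ is a non-hyperoctahedral category by Proposition \ref{PropWall}. The map is surjective by Propositions \ref{PropHull} and \ref{PropWall} and Lemma \ref{LemProper}. It is injective by Propositions \ref{PropRealize} and \ref{PropWall}.
\end{proof}

\section{The general case}\label{SecAll}

We reduce the general case to Theorem \ref{ThmNH} by enlarging the color set. Even for finite $\A$, this uses that theorem for infinitely many colors.

\subsection{Labels}

Given a subset $\A_1\subset\A$ closed under the involution, put
\[\A':=(\A\setminus\A_1)\sqcup(\N\times\A_1),\qquad\overline{(i,x)}:=(i,\bar x).\]
A point or dart of color $(i,x)$ is said to be \emph{labeled}, with label $i$.

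Let $\CC$ be a category over $\A$ and let $\A_1$ be its set of thick colors. Let $\CC'$ consist of all partitions obtained from members of $\CC$ by choosing a label for each thick block and giving it to all points of that block. Different blocks may get the same label. Let $\dC$ consist of all partitions obtained from members of $\CC'$ by splitting labeled blocks into arbitrary parts. A partition over $\A'$ is \emph{generic} if no label occurs in two different blocks.

\begin{lem}\label{LemDown}
The set $\dC$ is a non-hyperoctahedral category over $\A'$ whose thick colors are the labeled ones. The members of $\CC$ are exactly the generic members of $\dC$ with their labels forgotten.
\end{lem}
\begin{proof}
A contraction of labeled points only merges blocks with equal labels, so $\CC'$ is a category. The four operations are compatible with splitting, so $\dC$ is one too. Labeled colors are thick, and they are loose because pairs can be split. Unlabeled colors remain thin. Finally, a proper splitting is never generic, so the generic members of $\dC$ are those of $\CC'$.
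\end{proof}

\subsection{Conditions on the parameters}

\begin{defn}\label{DefLabeled}
A \emph{labeled wall system} over $\A$ consists of a subset $\A_1$ as above and a proper wall system $\WW$ over $\A'$, with group $G$, subject to the following axioms.
\begin{itemize}
\item[(L0)] A dart lies in an $\SSS$-wall if and only if it is labeled. Every $\SSS$-wall is transverse to itself, and all its darts have the same label.
\end{itemize}
The remaining axioms are required for every $\SSS$-wall $U$ and every label $j$. For a dart $(g,x)$, let $x'$ be $x$ with its label changed to $j$ if $(g,x)\in U$, and let $x':=x$ otherwise.
\begin{itemize}
\item[(L1)] There is a map $\rho=\rho_{U,j}:G\to G$ with $\rho(1)=1$ and $\rho(gx)=\rho(g)x'$ for all darts $(g,x)$. The induced map $\rho(g,x):=(\rho(g),x')$ sends parallel darts to parallel darts, and darts in transverse walls to darts in transverse walls.
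\item[(L2)] If a wall $W$ is not transverse to $U$, then $\tau(g):=\rho(g)g^{-1}$ takes a single value $\tau(W)$ on the endpoints of the darts of $W$.
\item[(L3)] If $W$ is not transverse to $U$ and $Z\pitchfork W$, then $\rho(z)\parallel\tau(W)z$ for all $z\in Z$. If moreover $Z$ is not transverse to $U$, then $\tau(Z)=\tau(W)$.
\end{itemize}
\end{defn}

The map $\rho$ relabels the single wall $U$. It is unique, but in general not a homomorphism. On darts it commutes with reversal and preserves types, and it sends closed paths to closed paths. The function $\tau$ does not change along darts outside $U$, and it plays the part of a height function.

\begin{prop}\label{PropNec}
Let $\CC$ be a category, and let $\WW$ be the proper wall system with $\dC=\CC(\WW)$. Then $\WW$ is a labeled wall system.
\end{prop}
\begin{proof}
Recall that the hull of $\dC$ is $\DD(\WW)$. Axiom (L0) follows from Lemma \ref{LemDown}, since labels are constant on blocks and a labeled block of four points can be split into two crossing pairs.

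Fix $U$ and $j$. Let $q$ be a lift of a member of $\CC'$. Then $q\in\DD(\WW)$, so each block of $q$ lies in one wall. Giving the label $j$ to all blocks in $U$ yields a member of $\CC'$ again, whose word is trivial in $G$. Since every closed path carries such a $q$, the map $\rho$ is well defined. It sends $q$ and its splittings to lifts of members of $\dC$. Thus it maps $\DD(\WW)$ into itself, and (L1) follows from \eqref{EqRead}.

Next, let $\beta$ be a subpath of such a $q$, leading from $g$ to $h$, such that every block in $U$ lies entirely inside or entirely outside $\beta$. Give the label $j$ only to those inside. The result lies in $\CC'$, so the product along $\beta$ is unchanged: $\rho(g)^{-1}\rho(h)=g^{-1}h$. We conclude:
\begin{itemize}
\item[($*$)] We have $\tau(g)=\tau(h)$. Moreover, replacing each dart $d$ of $\beta$ by $\tau(g)^{-1}\rho(d)$ turns $q$ into a member of $\DD(\WW)$.
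\end{itemize}

Let $W$ not be transverse to $U$; in particular $W\neq U$. If $e\parallel f$ lie in $W$, then $b(\bar ef)$ lies in the hull of $\dC$. So there is a $q$ as above with points $\bar e$ and $f$ in one block. No block in $U$ crosses this block. Hence ($*$) applies to the path between the two points and gives $\tau(s(e))=\tau(s(f))$. This proves (L2).

Let $Z\pitchfork W$, $z\in Z$ and $e\in W$. As $\chi(e,z)$ lies in the hull, there is a $q$ as above on a path
\[e\,\alpha_1\,z\,\alpha_2\,\bar e\,\alpha_3\,\bar z\,\alpha_4\]
in which $e,\bar e$ belong to one block and $z,\bar z$ belong to one block. Apply ($*$) to $\beta=\alpha_1z\alpha_2$. The points $z,\bar z$ now have the colors $\tau(W)^{-1}\rho(z)$ and $\bar z$, so Definition \ref{DefWall}(i) gives $\tau(W)^{-1}\rho(z)\parallel z$. If $Z$ is not transverse to $U$ either, then a block in $U$ which meets $\alpha_1$ lies inside $\alpha_1$. So ($*$) applies to $\alpha_1$ and gives $\tau(W)=\tau(Z)$. This proves (L3).
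\end{proof}

\subsection{The categories attached to labeled wall systems}

For a labeled wall system $\WW$, let $\CC^\flat(\WW)$ be the set of partitions over $\A$ obtained from the generic members of $\CC(\WW)$ by forgetting the labels.

\begin{lem}\label{LemFlat}
The set $\CC=\CC^\flat(\WW)$ is a category with set of thick colors $\A_1$, and $\dC\subset\CC(\WW)$.
\end{lem}
\begin{proof}
By (L1), applying a map $\rho_{U,j}$ to a lift preserves $\CC(\WW)$. To change a label $i\neq j$ to $j$ everywhere in a partition, apply $\rho_{U,j}$ for the wall $U$ of some point labeled $i$, and repeat until no such point is left. Passing through unused labels, we see that $\CC(\WW)$ is stable under applying any map $\N\to\N$ to the labels. It is also stable under splitting labeled blocks, by (L0).

Clearly $\CC$ contains the pairs and is closed under rotation and reflection. For a tensor product, first make the two sets of labels disjoint. For a contraction of labeled points, first give their two blocks the same label. In both cases the result is generic. The other assertions follow from (L0) and the first paragraph.
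\end{proof}

\begin{prop}\label{PropSuff}
For $\CC=\CC^\flat(\WW)$ we have $\dC=\CC(\WW)$.
\end{prop}
\begin{proof}
Let $p\in\CC(\WW)$, and identify it with one of its lifts. We prove $p\in\dC$ by induction on its \emph{defect}, the number of labeled blocks minus the number of labels used. If the defect is zero, then $p$ is generic and lies in $\CC'$.

Otherwise, two blocks $V\neq V'$ have the same label $i$. Let $U$ be the wall of $V$, let $j$ be an unused label, and put $\rho:=\rho_{U,j}$. We will find $p'\in\CC(\WW)$ which arises from $p$ either by merging $V$ and $V'$, or by changing the label of some but not all blocks labeled $i$ to $j$. Then $p'$ has smaller defect, so $p'\in\dC$. As $\dC$ is stable under splitting labeled blocks and under replacing $j$ by $i$, this gives $p\in\dC$.

\emph{Case 1.} If $V'$ does not lie in $U$, take $p':=\rho(p)$.

\emph{Case 2.} If $V'$ lies in $U$, and all blocks crossing $V\cup V'$ lie in walls transverse to $U$, merge $V$ and $V'$.

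\emph{Case 3.} Call a block a \emph{barrier} if its wall is not transverse to $U$. In the remaining case, $V'$ lies in $U$ and some barrier $B$ crosses $V\cup V'$. Since $B$ crosses neither $V$ nor $V'$, these two blocks lie in different gaps of $B$.

Let $Y$ be the union of all barriers which can be reached from $B$ by a chain of successively crossing barriers. Each of them lies in a gap of $V$, and two which cross lie in the same gap. So $Y$ does not cross $V$, and $V$ lies in a single gap $I$ of $Y$. As $I$ is contained in a gap of $B$, it does not meet $V'$.

By (L2) and (L3), the function $\tau$ takes a single value $\tau_0$ on the endpoints of all darts in $Y$. Put $\rho':=\tau_0^{-1}\rho$, and let $p'$ arise from $p$ by replacing the dart $d$ at each point of $I$ by $\rho'(d)$. Since $\rho'$ fixes both endpoints of the path on $I$, the partition $p'$ lives on a closed path.

Consider a block meeting both $I$ and its complement. It is disjoint from $Y$ and crosses $Y$. By the argument just used for $V$, it crosses one of the barriers in $Y$. Hence it does not lie in $U$, and by (L3) each of its darts satisfies $\rho'(z)\parallel z$. We draw two conclusions.
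\begin{itemize}
\item In a block meeting the complement of $I$, every new dart is parallel to the old one.
\item In a block meeting $I$, every new dart is parallel to the image of the old one under $\rho'$.
\end{itemize}
The map $\rho'$ preserves reversal, types, parallelism and transversality. So $p'$ satisfies (i) of Definition \ref{DefWall}. Since $I$ is an interval, two crossing blocks either both meet $I$ or both meet its complement. So $p'$ satisfies (ii) as well, and $p'\in\CC(\WW)$.

Over $\A'$, we have changed the label of exactly those blocks in $U$ which lie in $I$. These include $V$ but not $V'$, as required.
\end{proof}

\subsection{Classification in the general case}

\begin{thm}\label{ThmAll}
The map $\WW\mapsto\CC^\flat(\WW)$ is a bijection from the labeled wall systems over $\A$ onto all categories over $\A$.
\end{thm}
\begin{proof}
It is surjective by Lemma \ref{LemDown}, Theorem \ref{ThmNH} and Proposition \ref{PropNec}. By Lemma \ref{LemFlat} and Proposition \ref{PropSuff}, the category $\CC^\flat(\WW)$ determines $\A_1$ and $\CC(\WW)$. By Theorem \ref{ThmNH}, it determines $\WW$.
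\end{proof}

\section{Main result: Summary and examples}\label{SecMain}

We collect Theorems \ref{ThmNC}, \ref{ThmNH} and \ref{ThmAll}.

\begin{thm}\label{ThmMain}
Let $\A$ be any color set.
\begin{itemize}
\item[(a)] Every noncrossing category over $\A$ equals $\CC(T)$ for an $\A$-tree $T$, which is unique up to isomorphism (Definitions \ref{DefTree} and \ref{DefDT}).
\item[(b)] Every non-hyperoctahedral category over $\A$ equals $\CC(\WW)$ for a unique proper wall system $\WW$ (Definitions \ref{DefWall} and \ref{DefProper}).
\item[(c)] Every category over $\A$ equals $\CC^\flat(\WW)$ for a unique labeled wall system $\WW$ (Definition \ref{DefLabeled}).
\end{itemize}
Conversely, all such data define a category of the respective kind.
\end{thm}

In particular, membership in an arbitrary category is tested as follows. One gives distinct labels to the thick blocks, and then checks one equation in a group, one condition on each block, and one condition on each two blocks which cross.

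\subsection{Two-colored noncrossing partitions}

Let $\A=\{\circ,\bullet\}$ with $\bar\circ=\bullet$. Then $G=\Z/k\Z$ for some $k\geq0$, generated by the image $z$ of $\circ$. The orbit of $\epsilon_\circ$ is $\Z/d\Z$ for some $d\geq0$ dividing $k$.

If $zo=o$, there is only one region. All edges then lead to hubs which are leaves, or all edges are loops. In the latter case, a relation $\bar\epsilon_\circ=z^r\epsilon_\circ$ forces $2r\in d\Z$. If $zo\neq o$, consider the midpoint of the segment from $o$ to $zo$. If $z$ fixes it, then $T$ is a single edge or a star around a hub. If not, consecutive translates of the segment do not backtrack, so $T$ is a line and $k=0$. We obtain the following $\A$-trees, listed with the names of their categories in \cite[Sect.~7]{TW}.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
$\A$-tree & category\\\hline
line without hubs & $\OOO_\loc$\\
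line with hubs & $\HHH'_\loc$\\
one edge inverted by $z$, $k$ even & $\OOO_\glob(k)$\\
star around a hub, regions $\Z/d\Z$, $d\neq1$ & $\HHH_\loc(k,d)$; $\HHH_\glob(k)$ if $d=2$\\
star around $o$, hubs $\Z/d\Z$ & $\SSS_\loc(k,d)$; $\SSS_\glob(k)$ if $d=1$\\
loops at $o$, $\bar\epsilon_\circ\notin G\epsilon_\circ$ & $\BBB_\loc(k,d)$\\
loops at $o$, $\bar\epsilon_\circ=\epsilon_\circ$ & $\BBB'_\loc(k,d,0)$; $\BBB'_\glob(k)$ if $d=1$\\
loops at $o$, $\bar\epsilon_\circ=z^{d/2}\epsilon_\circ$, $d>0$ even & $\BBB'_\loc(k,d,\frac d2)$; $\BBB_\glob(k)$ if $d=2$
\end{tabular}
\end{center}

These are the ten series and the two additional categories of Tarrago and Weber.

\subsection{Further examples}

\begin{ex}
With more colors, all suitable actions on trees appear. Let a group $G$ act on a tree with loops attached, which has at least one edge. Suppose that every edge has an endpoint in the orbit of a vertex $o$. Let $\A$ consist of all triples $x=(g,\epsilon,\epsilon')$, where $\epsilon,\epsilon'$ have origin $o$, and either $g\epsilon'=\bar\epsilon$ or the edges $\epsilon,g\epsilon'$ end at the same hub. Put $\bar x:=(g^{-1},\epsilon',\epsilon)$ and $\epsilon_x:=\epsilon$, and map $x$ to $g$.

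If $h$ fixes $o$, then $(hg,h\epsilon,\epsilon')$ is a color too. So the subgroup generated by the colors contains the stabilizer of $o$, and by connectedness it is $G$. We get an $\A$-tree. In particular, every amalgamated free product and every HNN extension defines a noncrossing category through its Bass--Serre tree \cite{Ser}.

For a fixed color set, every $\A$-group occurs: let it act trivially on one edge joining $o$ to a hub.
\end{ex}

\begin{ex}
Let $\A=\{\circ,\bullet\}$ and $G=\Z$. Let $\parallel$ be equality, so that the walls are the edges $W_n$, $n\in\Z$, of the line, and give them type $\OOO$. An invariant relation $\pitchfork$ is determined by the set $D$ of those $n\geq0$ for which $W_0$ and $W_n$ are not transverse. Conditions (W1) and (W2) always hold, and (W3) says that $D+D\subset D$. This accounts for the semigroups in the list of Mang and Weber \cite{MW1}.
\end{ex}

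\begin{ex}
Let $\A_1=\A$. Declare darts with equal labels parallel, and all walls transverse. Then (L2) and (L3) are void, and (L1) says that the kernel of $F(\A')\to G$ is stable under all maps on the labels. For one color, this is the group-theoretical situation of \cite{RW14}.

At the other extreme, let $G=F(\A')$ and let the walls be the sets $\{e,\bar e\}$, that is, the edges of the Cayley tree. Fix $m\geq1$, and call two edges transverse if they lie on a geodesic with at most $m$ edges. Axiom (L1) holds since $\rho$ does not increase distances, and (L2) is trivial. In (L3), the geodesic joining $W$ and $Z$ avoids $U$, so $\tau$ is constant along it. For one color, the resulting category contains the partition with block pattern $(a_1\cdots a_la_l\cdots a_1)^2$ if and only if $l\leq m$. These are the partitions $\pi_l$ of \cite{RW16}.
\end{ex}

\section{Concluding remarks}

\subsection{The nature of the parameters}

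Theorem \ref{ThmMain} is a classification by group-theoretic data, in the same sense as the treatment of the group-theoretical categories in \cite{RW14,RW16}. It does not enumerate the groups involved. In particular, we have not turned the labeled wall systems on two colors into a table of families comparable to the one in Section \ref{SecMain}.

\subsection{Quantum groups}

We have classified categories, and different categories may give isomorphic quantum groups. For instance, this happens if they differ by a permutation of the colors commuting with the involution. It remains to decide when two trees, or two wall systems, define isomorphic quantum groups. It would also be interesting to compare the decomposition of $G(\CC)$ given by its action on $T(\CC)$ with the operations on noncrossing partition quantum groups proposed in \cite{Fre19}.

\end{document}
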